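\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A commutator approach to NSE on 2-manifolds]{A commutator approach to global regularity for 2D Navier-Stokes on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Navier-Stokes equations on a closed Riemannian surface have a unique global smooth solution for all smooth divergence-free data. The viscous term may be the Hodge, Bochner or deformation Laplacian.

Sobolev norms of arbitrarily high order are bounded directly by the energy dissipation, with no intermediate bound on the vorticity and no induction on the order of the norm. The one nonlinear estimate comes from applying the embedding $W^{1,1}\subset L^2$ to a commutator.
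\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented smooth Riemannian surface $(M,g)$ and a viscosity $\nu>0$, and write $\mathfrak{X}(M)$ for the smooth vector fields on $M$. The velocity $U$ and pressure $p$ of an incompressible fluid on $M$ satisfy
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
\partial_tU+\nabla_UU-\nu\Delta_MU&=-\grad p,\\
\Div U&=0.
\end{aligned}\right.
\end{equation}
Because $\Div U=0$, the term $\nabla_UU$ can equally be written $\Div(U\otimes U)$.

In the plane, global regularity for \eqref{eq:NS} is classical \cite{Lad}. On closed surfaces, Ilyin \cite{Ily} proved existence and uniqueness of generalized solutions. Taylor obtained global solutions in \cite{Tay92}, and in \cite[Chapter 17]{Tay3}, where a local solution is continued by means of a vorticity bound. Simonett and Wilke \cite{SW} treat $L^2$ data using an $H^\infty$-calculus for the Stokes operator.

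Bulut and Huynh \cite{BH} gave a direct proof for smooth data by carrying the trapping method of Mattingly and Sinai \cite{MS} from the torus to a general surface. They start from the enstrophy estimate and control each frequency block of the vorticity, using bilinear and trilinear eigenfunction estimates and a case analysis of frequency interactions.

As in \cite{BH}, we allow $\Delta_M$ to be any of the following operators:
\begin{itemize}
\item the Hodge Laplacian $\Delta_H=-(d\delta+\delta d)$, with vector fields and $1$-forms identified by the metric;
\item the Bochner Laplacian $\Delta_B=-\nabla^*\nabla$;
\item the deformation Laplacian $\Delta_D=-2\Def^*\Def$, where $\Def X$ is the symmetric part of $\nabla X$.
\end{itemize}

The following is \cite[Theorem 1]{BH}, with an explicit bound added.

\begin{thm}\label{thm:main}
Let $\Delta_M\in\{\Delta_H,\Delta_B,\Delta_D\}$, and let $U_0\in\mathfrak{X}(M)$ be divergence-free. Then \eqref{eq:NS} has a smooth solution $(U,p)$ on $[0,\infty)\times M$ with $U(0)=U_0$. The velocity is unique, and the pressure is unique up to a function of time.

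Moreover, for each even $m\ge2$ there is a constant $C=C(M,g,m)$ such that, for all $t\ge0$,
\begin{equation}\label{eq:bound}
\|U(t)\|_{H^m}\le C\|U_0\|_{H^m}\exp\Big(C(1+\nu t)\big(1+\nu^{-2}\|U_0\|_{L^2}^2\big)\Big).
\end{equation}
\end{thm}

\begin{rem}
The statement in the arXiv version of \cite{BH} leaves the necessary condition $\Div U_0=0$ implicit and writes the time axis as $\mathbb{R}$. The proof there is for $t\ge0$, and the assertion is false for negative times. Indeed, on the flat torus a smooth solution of mean zero is real analytic in space after its starting time \cite{FT}. A smooth, non-analytic shear flow of mean zero therefore has no smooth backward continuation.
\end{rem}

The proofs on surfaces that we know of place an intermediate stage between the energy inequality and smoothness. The shortest is the adaptation of the textbook Galerkin argument (cf.\ \cite{CF,RRS}), which uses three kinds of a priori estimate. The first is the energy inequality. The second is an $H^1$ bound, from the vorticity equation or from Ladyzhenskaya's inequality. The third is a family of $H^m$ bounds, from the algebra property of $H^m$ and induction on $m$, or from Moser's product estimates.

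We keep the energy inequality and replace the other two stages by the single inequality
\begin{equation}\label{eq:intro}
\big\|[(1-\Delta_H)^{m/2},\nabla_U]\,U\big\|_{L^2}\le C\|U\|_{H^1}\|U\|_{H^{m+1}}.
\end{equation}
Viscosity absorbs the last factor, and what remains is the Gronwall coefficient $\|U\|_{H^1}^2$, whose time integral is already controlled by the energy. The proof of \eqref{eq:intro} uses the product rule, the fundamental theorem of calculus and the Cauchy-Schwarz inequality. The vorticity never appears, and harmonic fields need no separate treatment. In particular, the frequency block estimates of \cite{BH} are bypassed.

The ingredients have well-known sources. The cancellation of the top-order transport term goes back at least to Kato \cite{Kat}. In flat space, \eqref{eq:intro} follows from commutator estimates of Kato-Ponce type \cite{KP} and interpolation, and Chemin \cite{Che} used bounds of this kind to control the convection term by a scale-invariant norm. Ladyzhenskaya's inequality comes from applying $W^{1,1}\subset L^2$ to the square of a function, and we apply the same embedding to the commutator. The reduction to $\Delta_H$, the passage to the limit and the uniqueness argument are standard, and appear also in \cite{BH}. Our contribution is the elementary derivation of \eqref{eq:intro} on a surface and the shortened proof that results.

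\subsection*{Outline of the paper}
Section \ref{sec:prelim} sets up the Galerkin system and reduces Theorem \ref{thm:main} to an a priori bound. Section \ref{sec:propagation} derives that bound from \eqref{eq:intro}, and Section \ref{sec:commutator} proves \eqref{eq:intro}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Geometric notation}

We write $\nabla$ for the Levi-Civita connection, $|\cdot|$ for the pointwise norm and $(\cdot,\cdot)$ for the $L^2$ inner product. The letter $C$ denotes constants that depend only on $(M,g)$ and on the order $m$ under discussion. By the divergence theorem,
\begin{equation}\label{eq:skew}
(\nabla_XY,Y)=\frac12\int_M\Div\big(|Y|^2X\big)=0\qquad\text{whenever }\Div X=0.
\end{equation}

\subsection{Sobolev norms and projection operators}

Set $A=1-\Delta_H$. We use three facts from linear theory on closed manifolds; see \cite[Chapters 4 and 5]{Tay1} or \cite[Chapter III]{LM}.
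\begin{enumerate}
\item[(a)] There is an orthonormal basis of $L^2$ consisting of smooth eigenfields of $A$, whose eigenvalues are at least $1$ and tend to infinity. For each integer $s\ge0$, the norm
\[
\|X\|_s:=\|A^{s/2}X\|_{L^2}
\]
is equivalent to the $H^s$ norm $\sum_{j\le s}\|\nabla^jX\|_{L^2}$.
\item[(b)] Each $X\in\mathfrak{X}(M)$ splits orthogonally as $X=\mathbb{P}X+\grad q$, where $\Div\mathbb{P}X=0$ and $q=\Delta^{-1}\Div X$ has mean zero. The linear map $X\mapsto q$ is continuous in the $C^\infty$ topology.
\item[(c)] A subset of $\mathfrak{X}(M)$ is bounded in every $H^s$ if and only if it is bounded in every $C^l$.
\end{enumerate}
Note that $\|X\|_0$ is the $L^2$ norm and that $\|X\|_s$ is nondecreasing in $s$.

Since $\Delta_H$ commutes with $d$ and $\delta$, the operator $A$ preserves both summands in (b), so it commutes with $\mathbb{P}$. Let $V_N$ be the finite-dimensional space spanned by the divergence-free eigenfields with eigenvalue at most $N$, and let $P_N$ be the orthogonal projection onto $V_N$. Then $P_N$ commutes with $A$, and
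\begin{equation}\label{eq:proj}
\|P_NX\|_s\le\|X\|_s,\qquad P_NX\to\mathbb{P}X\ \text{ in $L^2$ as }N\to\infty.
\end{equation}

\subsection{The viscous operator}

The Weitzenb\"ock identities read $\Delta_B=\Delta_H+\Ric$ and $\Delta_D=\Delta_H+2\Ric+\grad\Div$. Each of the three operators is nonpositive by its definition. Thus, for divergence-free $X$,
\begin{equation}\label{eq:visc}
(\Delta_MX,X)\le0\qquad\text{and}\qquad\Delta_MX=-AX+FX,
\end{equation}
where $F=1+c\Ric$ with $c\in\{0,1,2\}$. Since $F$ is a smooth operator of order zero, $\|FX\|_m\le C\|X\|_m$.

\subsection{The Galerkin system and a priori bounds}

Let $u=u_N$ solve the polynomial ODE on $V_N$ given by
\begin{equation}\label{eq:galerkin}
\partial_tu=P_N\big(\nu\Delta_Mu-\nabla_uu\big),\qquad u(0)=P_NU_0.
\end{equation}
Pairing with $u$ and using \eqref{eq:skew} and \eqref{eq:visc}, we find
\[
\frac12\frac{d}{dt}\|u\|_0^2=\nu(\Delta_Mu,u)=-\nu\|u\|_1^2+\nu(Fu,u).
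\]
The middle expression is nonpositive. Hence $\|u(t)\|_0\le\|U_0\|_0$, and $u$ exists for all $t\ge0$. Integrating the identity in time then gives the \emph{energy inequality}
\begin{equation}\label{eq:energy}
\nu\int_0^t\|u(\tau)\|_1^2\,d\tau\le C(1+\nu t)\|U_0\|_0^2.
\end{equation}

The only other bound we need is the following, proved in Sections \ref{sec:propagation} and \ref{sec:commutator}.

\begin{thm}\label{thm:apriori}
For each even $m\ge2$, all $N$ and all $t\ge0$,
\[
\|u_N(t)\|_m\le\|U_0\|_m\exp\Big(C(1+\nu t)\big(1+\nu^{-2}\|U_0\|_0^2\big)\Big).
\]
\end{thm}

We first deduce Theorem \ref{thm:main} from it, beginning with uniqueness.

\begin{lem}\label{lem:unique}
If $(U,p)$ and $(U',p')$ are smooth solutions of \eqref{eq:NS} on $[0,T]\times M$ with $U(0)=U'(0)$, then $U=U'$ and $p-p'$ depends only on $t$.
\end{lem}

\begin{proof}
The difference $W=U-U'$ is divergence-free and satisfies
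\[
\partial_tW+\nabla_{U'}W+\nabla_WU=\nu\Delta_MW-\grad(p-p').
\]
Pairing with $W$ and using \eqref{eq:skew} and \eqref{eq:visc} gives $\frac{d}{dt}\|W\|_0^2\le2\|\nabla U\|_{L^\infty}\|W\|_0^2$. So $W=0$ by Gronwall's inequality, and then $\grad(p-p')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $T>0$. By Theorem \ref{thm:apriori}, $u_N(t)$ is bounded in every $H^s$, uniformly in $N$ and $t\in[0,T]$. The same then holds for each time derivative, by \eqref{eq:proj}, (c) and successive use of
\[
\partial_t^{j+1}u=P_N\Big(\nu\Delta_M\partial_t^ju-\sum_{i=0}^j\binom ji\nabla_{\partial_t^iu}\,\partial_t^{j-i}u\Big).
\]
By (c), the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence of $(u_N)$ converges with all its derivatives, uniformly on every $[0,T]\times M$. The limit $U$ is smooth and divergence-free, it satisfies \eqref{eq:bound}, and $U(0)=\mathbb{P}U_0=U_0$.

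Put $R=\nu\Delta_MU-\nabla_UU-\partial_tU$. Applying $P_L$ to \eqref{eq:galerkin} for $N\ge L$ and passing to the limit in $N$ gives $P_LR=0$. Letting $L\to\infty$ gives $\mathbb{P}R=0$. By (b), $R=\grad p$ with $p=\Delta^{-1}\Div R$ smooth on $[0,\infty)\times M$, so $(U,p)$ solves \eqref{eq:NS}. Uniqueness is Lemma \ref{lem:unique}.
\end{proof}

\section{Propagation of regularity}\label{sec:propagation}

In this section we reduce Theorem \ref{thm:apriori} to the following form of \eqref{eq:intro}.

\begin{lem}[Commutator estimate]\label{lem:comm}
Let $m=2k$ with $k\ge1$ an integer. For $X\in\mathfrak{X}(M)$, set $Q(X)=A^k\nabla_XX-\nabla_XA^kX$. Then
\[
\|Q(X)\|_0\le C\|X\|_1\|X\|_{m+1}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Write $m=2k$ and pair \eqref{eq:galerkin} with $A^mu$. This field lies in $V_N$, so the projection drops out. By \eqref{eq:visc} and the symmetry of $A^k$,
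\[
\frac12\frac{d}{dt}\|u\|_m^2+\nu\|u\|_{m+1}^2=\nu(A^kFu,A^ku)-(A^k\nabla_uu,A^ku).
\]
By \eqref{eq:skew} we have $(\nabla_uA^ku,A^ku)=0$, so the last inner product equals $(Q(u),A^ku)$. Lemma \ref{lem:comm} therefore bounds the right side by
\[
C\nu\|u\|_m^2+C\|u\|_1\|u\|_{m+1}\|u\|_m
\le\nu\|u\|_{m+1}^2+C\big(\nu+\nu^{-1}\|u\|_1^2\big)\|u\|_m^2.
\]
Cancelling $\nu\|u\|_{m+1}^2$ and applying Gronwall's inequality, we obtain
\[
\|u(t)\|_m\le\|U_0\|_m\exp\Big(C\nu t+C\nu^{-1}\int_0^t\|u(\tau)\|_1^2\,d\tau\Big).
\]
Inserting \eqref{eq:energy} finishes the proof.
\end{proof}

\section{The commutator estimate}\label{sec:commutator}

It remains to prove Lemma \ref{lem:comm}. Cover $M$ by finitely many charts, each relatively compact in a larger chart. We first recall the Gagliardo-Nirenberg embedding \cite{Gag,Nir}, which is the only point where the dimension of $M$ matters.

\begin{lem}\label{lem:sobolev}
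Every $Y\in\mathfrak{X}(M)$ satisfies $\|Y\|_0\le C\int_M\big(|Y|+|\nabla Y|\big)$.
\end{lem}

\begin{proof}
For $f\in C_c^\infty(\mathbb{R}^2)$, the fundamental theorem of calculus gives
\[
f(x,y)^2\le\int_{\mathbb{R}}|\partial_1f(x',y)|\,dx'\int_{\mathbb{R}}|\partial_2f(x,y')|\,dy'.
\]
Integrating in $x$ and $y$ yields $\|f\|_{L^2}\le\|\nabla f\|_{L^1}$. Apply this to the components of $\chi Y$, with $\chi$ running through a partition of unity subordinate to the charts, and sum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
In each chart, write
\[
A^k=\sum_{|\gamma|\le m}c_\gamma\partial^\gamma,\qquad\nabla_XY=X^a\partial_aY+\Gamma(X,Y),
\]
where the $c_\gamma$ are smooth matrices and $\Gamma$ is the bilinear Christoffel term. By the product rule, the components of $A^k\nabla_XX$ and of $\nabla_XA^kX$ are sums of terms
\[
c\,\partial^\alpha X^a\,\partial^\beta X^b,\qquad|\alpha|+|\beta|\le m+1,
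\]
with smooth coefficients $c$ independent of $X$. In both expressions, the terms in which one factor carries all $m+1$ derivatives add up to $\sum_{|\gamma|=m}X^ac_\gamma\partial_a\partial^\gamma X$. They cancel in $Q=Q(X)$, leaving only terms with $|\alpha|,|\beta|\le m$.

Differentiating once more, we get the pointwise bound
\[
|Q|+|\nabla Q|\le C\sum_{(i,j)\in I}|\nabla^iX|\,|\nabla^jX|,
\]
where $I=\{(i,j):0\le i\le j\le m+1,\ i+j\le m+2\}$. Lemma \ref{lem:sobolev}, the Cauchy-Schwarz inequality and (a) now give
\[
\|Q\|_0\le C\sum_{(i,j)\in I}\|X\|_i\|X\|_j.
\]

We claim that each summand is at most $\|X\|_1\|X\|_{m+1}$. We may assume $X\ne0$. If $i\le1$, the claim follows from the monotonicity of the norms. For $i\ge2$, observe that
\[
\|X\|_s^2=\big(A^{(s-1)/2}X,A^{(s+1)/2}X\big)\le\|X\|_{s-1}\|X\|_{s+1}\qquad(s\ge1),
\]
so the ratio $\|X\|_{s+1}/\|X\|_s$ is nondecreasing in $s$. Since $i\le j$, this gives $\|X\|_i\|X\|_j\le\|X\|_{i-1}\|X\|_{j+1}$. Repeating the step until the first index is $1$, we reach
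\[
\|X\|_i\|X\|_j\le\|X\|_1\|X\|_{i+j-1}\le\|X\|_1\|X\|_{m+1}.
\]
This proves the lemma, and with it Theorems \ref{thm:apriori} and \ref{thm:main}.
\end{proof}

\end{document}
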